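# Tight Approximation Bounds for Two-stage Stochastic Matching against Optimum Online

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that matches demand in batches must serve the current batch with only a forecast of the next one. We study how well a polynomial-time policy can approximate the optimum online policy in the resulting two-stage stochastic matching problem, a question raised by Feng, Niazadeh and Saberi.

Assuming the Unique Games Conjecture, we show that the answer is exactly $7/8$ for supply weights and general demand distributions. The algorithm of Pollner, Saberi and Wikum is therefore optimal, even on unweighted graphs. With edge weights, we show that no efficient policy beats $5/6$, even under independent arrivals. This bound extends to joint matching and pricing, and to online Bayesian bipartite matching, where hardness was known only for an unspecified constant. Finally, we give a semidefinite programming algorithm that attains $5/6$ when second-stage requests do not compete for supply. This class contains our hard instances, as well as the instances that stop linear programming at $2\sqrt2-2\approx0.828$.

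## 1. Introduction

Ride hailing platforms collect requests for a few seconds and then match them as a batch. The matching chosen for one batch also decides which drivers remain for the next. The platform usually has a forecast of the next batch and would like to use it. Feng, Niazadeh and Saberi (2022) modeled this decision as follows.

> *Two-stage stochastic matching:* The demand side of a weighted bipartite graph consists of a present batch $D_1$ and a set $D_2$ of potential requests. The platform matches $D_1$ to the supply. A random subset of $D_2$, with known distribution, then arrives and is matched to the supply that is left. The objective is the expected total weight.

There are two natural benchmarks. The *optimum offline* sees the second batch in advance. Feng et al. proved that the best ratio against it is $3/4$ when weights are on the supply side, a loss caused by missing information. The *optimum online* has the same information as the platform but unlimited computing time. Any loss against it is caused by computation alone, so it measures how much of the value of a forecast can be collected in practice.

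Against optimum online, Feng et al. obtained $0.767$ for the unweighted problem and $0.761$ with supply weights. They ruled out an FPTAS and asked for the tight ratio and the matching hardness. Pollner, Saberi and Wikum (2025) later obtained $7/8$ for supply weights and $2\sqrt2-2$ for edge weights, under arbitrary distributions. Both numbers equal the integrality gap of their linear program. However, a gap limits only one relaxation, and the known hardness excluded only a PTAS. In closely related covering problems, semidefinite programming beats linear programming by a wide margin.

This paper locates the computational limit. For supply weights it coincides with the linear programming gap. For edge weights it is at most $5/6$, and it equals $5/6$ on the class of instances that produce the smaller linear programming gap.

### 1.1. Connections to Ride Hailing Matching and Pricing

Supply weights express priorities among drivers, such as idle time. Demand weights express riders' values for a trip, and enter the market efficiency objective when the platform also sets prices. Edge weights cover both.

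We consider two kinds of forecast. Under *independent arrivals*, each potential rider makes a request with her own probability. Under a *scenario list*, the platform holds a list of possible next batches with their probabilities. Feng et al. use the first kind in their theorems and the second in their experiments, where the scenarios are historical days. Pollner et al. work with scenario lists.

### 1.2. Technical Contributions

Our hardness results are reductions from Unique Games, and we state them under the Unique Games Conjecture (UGC) of Khot (2002). A proof of this conjecture has been announced (OpenAI 2026). We have not verified it, so we keep the assumption explicit.

**The tight ratio for supply weights.** In Section 3 we show that $7/8+\epsilon$ is hard for unweighted instances with a scenario list. Together with the algorithm of Pollner et al., this settles the question of Feng et al. for general distributions. For independent arrivals we obtain the explicit bound $0.964$.

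• **A first stage in which majority is infeasible.** Our second stage is the two-query test that Khot et al. (2007) use for Max-Cut. On its own this test is too weak, because the majority function passes it with high probability. The new ingredient is the first stage. We put demand at every point of a hypercube, put twice as much supply, and let each request move along one coordinate. Any half-cube $\{x_r=1\}$ can then be filled, but the majority half cannot. In general, a matching cannot shift the mean of a function that is insensitive to every single coordinate. So either the matching reveals a coordinate, or it looks to the second stage like a uniformly random half of the supply.

**Hardness for edge weights, online arrivals and pricing.** In Section 4 the same construction shows that $5/6+\epsilon$ is hard with demand weights, even under independent arrivals. The bound holds for joint matching and pricing. It also holds when requests arrive one at a time, which is the online Bayesian matching problem of Papadimitriou et al. (2021).

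**An optimal algorithm without contention.** With edge weights, it pays to leave some first-stage requests unserved. In Section 5 we correlate these decisions through a semidefinite program and obtain $5/6-\epsilon$ when second-stage requests do not compete for supply.

Table 1 summarizes the results. Further related work is in Appendix A.

**Table 1.** Ratios against optimum online. Bold entries are from this paper, and additive $\epsilon$ terms are omitted.

| Weights | Second stage | Algorithm | Earlier hardness | Hardness (UGC) |
|---|---|---|---|---|
| Supply or none | Scenario list | $7/8$ | no PTAS | **7/8** |
| Supply or none | Independent | $7/8$ | no PTAS | **0.964** |
| Edge | Scenario list | $0.828$ | no PTAS | **5/6** |
| Edge | Contention-free | **5/6** | – | **5/6** |
| Edge | Independent, one at a time | $0.678$ | some constant below 1 | **5/6** |

The algorithms in the first three rows are due to Pollner et al. (2025), and the one in the last row to Braverman et al. (2025).

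## 2. Preliminaries

Let $G=(D,S,E)$ be a bipartite graph with demand $D=D_1\cup D_2$, supply $S$ and edge weights $w_{ij}\ge0$. The instance is *supply-weighted* if $w_{ij}$ depends only on $j\in S$, and *demand-weighted* if it depends only on $i\in D$. The arriving set is $\tilde D_2\subseteq D_2$, and $\pi_i=\Pr[i\in\tilde D_2]$.

**Benchmark.** The optimum online, $\mathrm{OPT}$, is the maximum over matchings $M_1$ of $G[D_1,S]$ of
$$w(M_1)+\mathbb E\big[\text{maximum weight of a matching between }\tilde D_2\text{ and the supply unmatched by }M_1\big].$$
In the *one-at-a-time* version, the vertices of $D_1$ and then those of $\tilde D_2$ arrive in a known order, and each must be matched or rejected on arrival. Its optimum is at most the two-stage optimum.

**Definition 1.** A ratio $\alpha$ is *hard* for a class of instances if, for some $\alpha'<\alpha$, it is NP-hard to distinguish $\mathrm{OPT}\ge T$ from $\mathrm{OPT}\le\alpha'T$, given an instance in the class and a number $T$.

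In our hard instances every outcome has weight $O(T)$, so the value of a policy can be estimated by simulation. Hence no randomized polynomial-time policy attains a hard ratio on them unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

**Definition 2.** An instance is *contention-free* if no supply vertex ever has two neighbors in $\tilde D_2$. Under independent arrivals, the *traffic* of an instance is $\max_{j\in S}\sum_{i\in N(j)\cap D_2}\pi_i$.

For $A\subseteq S$, define
$$f(A)=\sum_{i\in D_2}\pi_i\max_{j\in N(i)\cap A}w_{ij},$$
where an empty maximum is zero.

**Lemma 1.** *Suppose the first stage leaves $A$ unmatched. Then the second stage yields at most $f(A)$ in expectation. A rule that serves requests one at a time obtains $f(A)$ on contention-free instances, and at least $(1-\gamma)f(A)$ under independent arrivals with traffic $\gamma$.*

*Proof.* No request gets more than its heaviest edge into $A$. Let each arriving request ask for the endpoint of that edge, and take it if it is still free. The request is refused only if another neighbor of this endpoint arrives. Given that the request arrives, this has probability zero in the first case and at most $\gamma$ in the second. ∎

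**Unique Games.** An instance $\mathcal U$ consists of a bipartite multigraph $(U,V,F)$ without isolated vertices, a label set $[R]$, and a permutation $\sigma_e$ of $[R]$ for each edge. A labeling $\ell$ satisfies $e=(u,v)$ if $\ell(v)=\sigma_e(\ell(u))$. The largest satisfiable fraction of edges is $\mathrm{val}(\mathcal U)$. The UGC states that for every $\delta>0$ there is an $R$ for which it is NP-hard to distinguish $\mathrm{val}(\mathcal U)\ge1-\delta$ from $\mathrm{val}(\mathcal U)\le\delta$.

**Functions on the hypercube.** Let $h:\{\pm1\}^R\to\mathbb R$, with norms taken under the uniform measure. Write $\partial_rh(x)=\frac12\big(h(x^{r\to1})-h(x^{r\to-1})\big)$. The noise operator $T_a$ multiplies each Fourier coefficient $\hat h(Y)$ by $a^{|Y|}$. Equivalently, $T_ah(x)$ is the mean of $h$ after each coordinate of $x$ is flipped independently with probability $(1-a)/2$. We use three standard facts (O'Donnell 2014, Chapters 2 and 9):
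$$\partial_rT_ah=a\,T_a\partial_rh,\qquad \sum_r\|\partial_rh\|_2^2=\sum_Y|Y|\hat h(Y)^2,\qquad \|T_ah\|_{1+1/a^2}\le\|h\|_2\quad(0<a<1).$$
The last is Bonami's hypercontractive inequality.

## 3. Tight Hardness for Supply-weighted Two-stage Stochastic Matching

Pollner et al. (2025, Theorem 1.1) give a polynomial-time $7/8$-approximation to optimum online for supply-weighted instances with a scenario list. We show that it cannot be improved.

**Theorem 1.** *Assume the UGC. For every $\epsilon>0$, the ratio $7/8+\epsilon$ is hard for unweighted two-stage stochastic matching with a scenario list. This holds even if the instance is contention-free and every second-stage vertex has two neighbors.*

### 3.1. A first stage that looks random

All of our reductions go through the following object.

**Definition 3.** A *pair instance* consists of a bipartite graph between $D_1$ and $S=S_1\cup S_2$, where $|D_1|=|S_1|=|S_2|=n$, and an explicitly listed distribution $\mu$ on $S_1\times S_2$ with uniform marginals. For $X,Y\subseteq S$, let $\mu(X,Y)=\Pr[j_1\in X,\ j_2\in Y]$, where $(j_1,j_2)\sim\mu$. A set $B\subseteq S$ is *matchable* if it is the set of supply vertices covered by some matching. It is *full* if that matching covers $D_1$.

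**Proposition 1.** *For every rational $\epsilon\in(0,1)$ there is a $\delta>0$ such that, for every fixed $R$, a Unique Games instance $\mathcal U$ can be mapped in polynomial time to a pair instance with the following properties.*

*i. Balance: every matchable set lies in a full set, and every full set contains exactly half of $S_1$ and half of $S_2$.*

*ii. Completeness: some full set $B$ has $\mu(B,B)\le\frac14(1-\mathrm{val}(\mathcal U))+\epsilon$.*

*iii. Mixing: if $\mathrm{val}(\mathcal U)\le\delta$, then for every full set $B$ and every $X\subseteq S$,*
$$\big|\mu(B,X)-\tfrac12\mu(S,X)\big|\le\epsilon,\qquad\big|\mu(X,B)-\tfrac12\mu(X,S)\big|\le\epsilon .$$

*Proof.* Let $a=1-\epsilon$ and $q=1+1/a>2$. Choose $\theta>0$ so small that $(\theta^{q/2-1}/\epsilon)^{1/q}\le\epsilon/2$, and put $\delta=\epsilon^2\theta$. None of these numbers depends on $R$. The proof has three steps.

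**Step 1: the construction.** For each $u\in U\cup V$ and $x\in\{\pm1\}^R$, place $\deg(u)$ demand vertices and $2\deg(u)$ supply vertices at the *location* $(u,x)$. A demand vertex at $(u,x)$ is adjacent to every supply vertex at $(u,x')$ such that $x$ and $x'$ differ in at most one coordinate. Let $S_1$ be the supply placed at vertices of $U$, and $S_2$ the supply placed at vertices of $V$. Then $|D_1|=|S_1|=|S_2|=n=2^{R+1}|F|$.

For an edge $e$, define $\sigma_ex$ by $(\sigma_ex)_{\sigma_e(r)}=x_r$. To sample from $\mu$:

1. Pick a uniform edge $e=(u,v)$ and a uniform $x\in\{\pm1\}^R$.
2. Obtain $y$ from $-\sigma_ex$ by flipping each coordinate independently with probability $(1-a)/2$.
3. Let $j_1$ be a uniform supply vertex at $(u,x)$, and $j_2$ a uniform supply vertex at $(v,y)$.

Both marginals are uniform. The distribution has the same form if we exchange $U$ and $V$ and invert the permutations. For fixed $R$, everything can be listed in polynomial time.

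**Step 2: balance and completeness.** Let $\ell$ be an optimal labeling, and let $B$ consist of the supply at all locations $(u,x)$ with $x_{\ell(u)}=1$. Pair the locations of $u$ that differ only in coordinate $\ell(u)$. Each pair holds $2\deg(u)$ demand vertices, and we match them to the supply at the location with $x_{\ell(u)}=1$. Thus $B$ is full.

Since $D_1$ can be covered, augmenting paths extend any matchable set to a full one. Exactly $n/2$ demand vertices have their neighbors in $S_1$, and the others have theirs in $S_2$. This proves (i).

If $e$ is satisfied, then $x_{\ell(u)}=y_{\ell(v)}=1$ with probability $(1-a)/4=\epsilon/4$. Otherwise these two bits are independent, and the probability is $1/4$. This proves (ii).

**Step 3: mixing.** By symmetry it suffices to prove the first inequality. Fix $X$ and a matching $M$ that covers $D_1$ and uses the supply set $B$. For $v\in V$, let $h_v(y)\in[0,1]$ be the fraction of the supply at $(v,y)$ that lies in $X$. Put $H_v=T_ah_v$. Then
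$$\Pr[j_2\in X\mid e,j_1]=H_v(-\sigma_ex),\qquad\text{where $e=(u,v)$ and $j_1$ is at $(u,x)$.}$$

For a demand vertex $i$ placed at $u$, let $(u,x_i)$ be its location and $(u,x_i')$ the location of its partner in $M$. Choose a coordinate $r(i)$ outside which $x_i$ and $x_i'$ agree.

In the expectations below, $e=(u,v)$ is a uniform edge and $i$ is a uniform demand vertex placed at $u$. The matching $M$ is a bijection from the demand at $u$ onto the part of $B$ at $u$, which is half of the supply there. Also, $x_i$ is uniform. Therefore
$$\mu(B,X)=\tfrac12\,\mathbb E\big[H_v(-\sigma_ex_i')\big],\qquad \mu(S,X)=\mathbb E\big[H_v(-\sigma_ex_i)\big].$$
The two arguments differ at most in coordinate $\sigma_e(r(i))$, so
$$\big|\mu(B,X)-\tfrac12\mu(S,X)\big|\le\mathbb E\big|\partial_{\sigma_e(r(i))}H_v(-\sigma_ex_i)\big|.\tag{1}$$

The matching may choose $r(i)$ adversarially, so we bound all coordinates of small influence at once. Let $I_{v,r}=\|\partial_rT_{\sqrt a}h_v\|_2^2$. Since $ka^k\le1/(1-a)$ for all $k$,
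$$\sum_rI_{v,r}=\sum_Y|Y|a^{|Y|}\hat h_v(Y)^2\le1/\epsilon .$$
Hence $J_v=\{r:I_{v,r}\ge\theta\}$ has at most $1/(\epsilon\theta)$ elements.

We have $\partial_rH_v=\sqrt a\,T_{\sqrt a}\big(\partial_rT_{\sqrt a}h_v\big)$, so hypercontractivity gives $\|\partial_rH_v\|_q^2\le I_{v,r}$. For a uniform $y$ it follows that
$$\mathbb E\max_{r\notin J_v}|\partial_rH_v(y)|\le\Big(\sum_{r\notin J_v}I_{v,r}^{q/2}\Big)^{1/q}\le\big(\theta^{q/2-1}/\epsilon\big)^{1/q}\le\epsilon/2 .$$
Given $e$, the point $-\sigma_ex_i$ is uniform. Moreover $|\partial_rH_v|\le1/2$ everywhere. The right side of (1) is therefore at most
$$\epsilon/2+\tfrac12\Pr[\sigma_e(r(i))\in J_v].$$

To bound the last probability, label each $u\in U$ by $r(i)$ for a uniform demand vertex $i$ placed at $u$. Independently, label each $v\in V$ by a uniform element of $J_v$, or arbitrarily if $J_v$ is empty. In expectation, this labeling satisfies at least a fraction $\epsilon\theta\Pr[\sigma_e(r(i))\in J_v]$ of the edges. Since $\mathrm{val}(\mathcal U)\le\delta$, the probability is at most $\delta/(\epsilon\theta)=\epsilon$. This proves (iii). ∎

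### 3.2. From pair instances to matching instances

Each pair $(j_1,j_2)$ will become a second-stage request adjacent to $j_1$ and $j_2$. Such a request cannot be served if both vertices were used in the first stage. For a weight $W$ and a matchable set $B$, this leads to the objective
$$V_W(B)=|B|+Wn\big(1-\mu(B,B)\big).$$

**Lemma 2.** *Let $0\le W\le2$, and consider the pair instance of Proposition 1. Some full set $B$ satisfies*
$$V_W(B)\ge n\Big(1+W-\tfrac W4\big(1-\mathrm{val}(\mathcal U)\big)-2\epsilon\Big).$$
*If $\mathrm{val}(\mathcal U)\le\delta$, then every matchable set $B$ satisfies $V_W(B)\le n\big(1+\frac34W+6\epsilon\big)$.*

*Proof.* The first claim follows from completeness. For the second, extend $B$ to a full set $\bar B$. Expanding $\mu(\bar B\setminus B,\bar B\setminus B)\ge0$ and applying mixing three times gives
$$\mu(B,B)\ge\mu(\bar B,B)+\mu(B,\bar B)-\mu(\bar B,\bar B)\ge\frac{|B|}{2n}-\frac14-3\epsilon .$$
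Thus $V_W(B)\le|B|(1-W/2)+Wn(5/4+3\epsilon)$. The claim follows from $|B|\le n$ and $W\le2$. ∎

*Proof of Theorem 1.* The matrix $n\mu$ is doubly stochastic. By the Birkhoff–von Neumann theorem, we can write it in polynomial time as a convex combination of at most $n^2$ perfect matchings between $S_1$ and $S_2$.

Let $D_2$ contain one vertex for each pair in the support of $\mu$, adjacent to the two members of the pair. Let the scenarios be these perfect matchings, with the coefficients of the combination as probabilities. The instance is contention-free, and the pair $(j_1,j_2)$ arrives with probability $n\mu(j_1,j_2)$.

By Lemma 1, $\mathrm{OPT}=\max_BV_1(B)$. By Lemma 2 and the UGC, it is NP-hard to distinguish $\mathrm{OPT}\ge(2-3\epsilon)n$ from $\mathrm{OPT}\le(7/4+6\epsilon)n$. The ratio of these bounds tends to $7/8$ as $\epsilon\to0$. ∎

### 3.3. Independent arrivals

Under independent arrivals, requests collide at supply vertices even in the completeness case. This shrinks the gap, but an explicit gap remains. The proof is in Appendix B.1.

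**Theorem 2.** *Assume the UGC. The ratio $0.964$ is hard for unweighted instances with independent arrivals, in both the two-stage and the one-at-a-time version.*

## 4. Hardness for Edge Weights, Online Arrivals and Pricing

Demand weights let us make second-stage requests rare and valuable, which removes the collisions. They also let us take $W=2$ in Lemma 2.

Recall the joint matching and pricing problem of Feng et al. The platform chooses $M_1$ and posts a price to each rider in $D_2$. The riders have independent private values, and those whose value is at least their price take part in the second stage. Market efficiency is the total value of the matched riders plus the total weight of the matched supply. Optimum online chooses the best matching and prices.

**Theorem 3.** *Assume the UGC, and let $\epsilon,\gamma>0$. The ratio $5/6+\epsilon$ is hard for each of the following:*

*(a) contention-free demand-weighted instances with a scenario list;*

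*(b) demand-weighted instances with independent arrivals and traffic at most $\gamma$, in both the two-stage and the one-at-a-time version;*

*(c) two-stage joint matching and pricing for market efficiency.*

*Proof.* By Lemma 2 and the UGC, it is NP-hard to distinguish $\max_BV_2(B)\ge(3-3\epsilon)n$ from $\max_BV_2(B)\le(5/2+6\epsilon)n$. The ratio of these bounds tends to $5/6$ as $\epsilon\to0$. In all three parts, first-stage demand has weight 1.

For (a), use the instance of Theorem 1 and give second-stage demand weight 2. Then $\mathrm{OPT}=\max_BV_2(B)$.

For (b), we may take $\gamma$ rational and at most $\epsilon$. Let the request for $(j_1,j_2)$ have weight $2/\gamma$ and arrive independently with probability $\gamma n\mu(j_1,j_2)$. The marginals of $\mu$ are uniform, so the traffic is $\gamma$. Also, $|B|+f(S\setminus B)=V_2(B)$. By Lemma 1, the optimum in either version lies between $(1-\gamma)\max_BV_2(B)$ and $\max_BV_2(B)$.

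For (c), give the supply weight zero and the first-stage riders value 1. Each second-stage rider has value $2/\gamma$ with her arrival probability from (b), and value zero otherwise. Posting the price 1 to every rider reproduces the instance in (b). No prices do better, because riders of value zero contribute nothing. ∎

**Remark 1.** The 2-to-2 Games Theorem (Khot, Minzer and Safra 2023) shows that Unique Games is NP-hard with completeness $1/2-\delta$ and soundness $\delta$. In Lemma 2 this gives the ratio $(1+\frac34W)/(1+\frac78W)$. So, without the UGC, Theorem 1 holds with $14/15$ in place of $7/8$, and Theorem 3 holds with $10/11$ in place of $5/6$.

## 5. An Optimal Algorithm without Contention

The linear programming gap of $2\sqrt2-2$ already occurs when a single request arrives in the second stage (Naor et al. 2025). It is natural to ask whether Theorem 3 can be pushed down to this value. On the instances of Theorem 3(a), and on those of Theorem 3(b) as $\gamma\to0$, it cannot.

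**Theorem 4.** *For every $\epsilon>0$ there is a randomized polynomial-time policy for edge-weighted instances with the following guarantees against optimum online. Its ratio is $5/6-\epsilon$ on contention-free instances. Its ratio is $(5/6-\epsilon)(1-\gamma)$ under independent arrivals with traffic $\gamma$, also in the one-at-a-time version.*

The theorem places no bound on the degrees or the weights. As in Pollner et al., we solve a relaxation and scale down its first-stage matching. The difference is in how we scale. We *release* each supply vertex with probability $1/6$, and correlate these events so that two vertices that can substitute for each other are rarely released together.

### 5.1. Semidefinite relaxation

Sorting the edges of each request by weight, we can write
$$f(A)=\sum_{C\in\mathcal C}b_C\,\mathbb 1\{C\cap A\ne\emptyset\},$$
where $b_C\ge0$ and $\mathcal C$ is a family of at most $|E|$ nonempty subsets of $S$. In the program below, $p_j$ stands for the event that $j$ is left unmatched, and $p_{jk}$ for the event that both $j$ and $k$ are.

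$$\begin{aligned}\max\quad&\sum_{i\in D_1,\,j}w_{ij}x_{ij}+\sum_{C\in\mathcal C}b_Cz_C\qquad\text{s.t.}\\ &x\text{ is a fractional matching of }G[D_1,S],\qquad p_{jj}=p_j=1-\textstyle\sum_ix_{ij},\\ &p_{jk}\ge\max\{0,\,p_j+p_k-1\},\qquad\begin{pmatrix}1&p^{\top}\\ p&(p_{jk})\end{pmatrix}\succeq0,\qquad 0\le z_C\le1,\\ &z_C\le\sum_{j\in C}p_j-\frac2{|L|}\sum_{\{j,k\}\subseteq L}p_{jk}\qquad\text{for all }L\subseteq C\text{ with }1\le|L|\le5 .\end{aligned}\tag{SDP}$$

The last constraint is a form of an inequality of Kwerel (1975). It holds for every integral matching with $z_C=\mathbb 1\{C\cap A\neq\emptyset\}$. Indeed, if $K\ge1$ of the $m$ vertices of $L$ are unmatched, then $K-\frac2m\binom K2=K(m+1-K)/m\ge1$. The other constraints are clearly valid. By Lemma 1, the value of (SDP) is at least $\mathrm{OPT}$.

### 5.2. Correlated release

Let $\tau\approx0.967$ be the point that a standard Gaussian exceeds with probability $1/6$. The matrix $(p_{jk}-p_jp_k)$ is positive semidefinite, as it is a Schur complement of the matrix in (SDP).

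> **Algorithm 1: Correlated-Release**
> 1. Solve (SDP).
> 2. Sample a centered Gaussian vector with covariance $(p_{jk}-p_jp_k)$. If $0<p_j<1$, let $g_j$ be its $j$-th coordinate, scaled to variance one.
> 3. If $1/4<p_j<1$, release $j$ when $g_j>\tau$. Release every other supply vertex independently with probability $1/6$.
> 4. Set $x$ to zero on all edges at released vertices. Round the result $x'$ to a matching $M_1$ using Lemma 3.
> 5. Serve the second stage by the rule in Lemma 1.

For a fractional matching $x$ with supply degrees $x_j=\sum_ix_{ij}$, let
$$\Phi(x)=\sum_{i,j}w_{ij}x_{ij}+\sum_Cb_C\Big(1-\prod_{j\in C}x_j\Big).$$
On an integral matching that leaves $A$ unmatched, $\Phi$ equals its weight plus $f(A)$.

**Lemma 3 (pipage rounding; Ageev and Sviridenko 2004).** *Given a fractional matching $x'$, one can find in polynomial time a matching $M_1$ with $\Phi(M_1)\ge\Phi(x')$.*

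*Proof.* Take a cycle or a maximal path of fractional edges, and alternately add and subtract the same amount along it. At most two supply degrees change, and if two change, they move in opposite directions. So $\Phi$ is convex along this line. Move to the better end of the feasible segment. This makes another edge integral, and we repeat. ∎

The main step is the following guarantee for each set in $\mathcal C$.

**Lemma 4.** *For every $C\in\mathcal C$, we have $\mathbb E\big[\prod_{j\in C}x'_j\big]\le1-\frac56z_C$.*

*Proof of Theorem 4.* Each edge keeps its value with probability $5/6$. By Lemmas 3 and 4, $\mathbb E[\Phi(M_1)]$ is at least $5/6$ times the value of (SDP). Lemma 1 now gives both guarantees. The term $\epsilon$ accounts for solving the program and sampling the Gaussians to finite precision. ∎

To prove Lemma 4, we need to know how often two vertices are released together. The next bound is proved in Appendix B.2.

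**Lemma 5.** *Let $j\ne k$ satisfy $1/4<p_j,p_k<3/4$, and let $t=1-p_j-p_k+p_{jk}$. Then both vertices are released with probability at most $\min\{t/20,\,1/80\}+\frac58p_{jk}$.*

*Proof of Lemma 4.* Let $L=\{j\in C:p_j>1/4\}$, $m=|L|$ and $s=\sum_{j\in C\setminus L}p_j$. Let $N$ be the probability that no vertex of $L$ is released, and put
$$\Pi=\prod_{j\in L}(1-p_j),\qquad\Pi'=\prod_{j\in C\setminus L}\tfrac56(1-p_j).$$
The expectation in the lemma equals $\Pi N\Pi'$. We must show that it is at most $\frac16+\frac56(1-z_C)$.

**Step 1: the vertices outside $L$.** Let $\beta=1.6^4=6.5536$. The functions $\frac56(1-p)\beta^p$ and $\frac56(1-p)(1+1.05p)^2$ are increasing on $[0,1/4]$, and both are at most 1 at $p=1/4$. Hence
$$\Pi'\le\beta^{-s}\qquad\text{and}\qquad\Pi'\le(1+1.05s)^{-2}.\tag{2}$$
If $m=0$, then $z_C\le s$, so $\Pi'\le6^{-z_C}\le1-\frac56z_C$ by convexity.

Now let $m\ge1$, so that $N\le5/6$. If $\Pi\le1/5$, we are done. Assume $\Pi>1/5$. Then $m\le5$, because $(3/4)^6<1/5$. If $m\ge2$, then also $p_j<3/4$ for all $j\in L$. Define
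$$P=\sum_{j\in L}p_j,\qquad Q=\sum_{\{j,k\}\subseteq L}p_{jk},\qquad t=\max\Big\{0,\ 1-P+\tfrac2mQ\Big\},\qquad v=\max\{0,\,t-s\}.$$
The constraints of (SDP) give $v\le1-z_C\le1$. It therefore suffices to prove $\Pi N\Pi'\le\frac16(1+5v)$.

If $m=1$, then $t=\Pi<3/4$. Since $\beta^t\ge(e\ln\beta)\,t\ge5t$, we have $\Pi N=\frac56t\le\frac16\beta^t$. By (2), $\Pi N\Pi'\le\frac16\beta^v$. Convexity and $\beta^{3/4}=4.096$ give $\beta^v\le1+5v$, as required.

For $2\le m\le5$, the next two steps show that
$$\Pi N\le\tfrac16(1+1.05t)^2.\tag{3}$$
With (2), this gives $\Pi N\Pi'\le\frac16(1+1.05v)^2\le\frac16(1+5v)$ and completes the proof.

**Step 2: two vertices.** Let $L=\{j,k\}$, so that $t$ is the quantity in Lemma 5. Put $u=2-p_j-p_k=1+t-p_{jk}$. Then $\Pi\le u^2/4$ and $u\le\min\{1+t,\,3/2\}$.

Let $\Gamma$ be the probability that both vertices are released, so that $N=\frac23+\Gamma$. For all $t\ge0$ we have $\min\{t/20,1/80\}\le t/(15(1+t))$. Lemma 5 therefore gives
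$$\tfrac32\Gamma\le\frac t{10(1+t)}+\frac{15}{16}p_{jk}\le\frac{t/10+2p_{jk}}u .$$
Consequently,
$$\Pi N\le\tfrac16u^2\big(1+\tfrac32\Gamma\big)\le\tfrac16\big(u+t/20+p_{jk}\big)^2=\tfrac16(1+1.05t)^2 .$$

**Step 3: three, four or five vertices.** If $t\ge3/4$, then (3) follows from $\Pi\le(3/4)^3$. Assume $t\le3/4$. Put $\Omega=P-1+t\ge\frac2mQ\ge0$ and $\lambda=m/(m-1)$. By the inequality of arithmetic and geometric means,
$$\Pi\le(1-P/m)^m\le(1-1/m)^m\,e^{\lambda(t-\Omega)}.\tag{4}$$

Let $K$ be the number of released vertices in $L$. Then $\mathbb E[K]=m/6$, and Lemma 5 gives
$$\mathbb E\binom K2\le\frac1{80}\binom m2+\frac{5m}{16}\,\Omega .$$
For each pair $(c,d)$ in the table below, $\mathbb 1\{K=0\}\le1-cK+d\binom K2$ for $K=0,\dots,m$. Taking expectations gives the bound on $N$ in the third column. The fourth column bounds the maximum over $\Omega\ge0$ of that expression times $e^{-\lambda\Omega}$.

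| $m$ | $(c,d)$ | bound on $N$ | bound on $Ne^{-\lambda\Omega}$ | times $(1-1/m)^m$ |
|---|---|---|---|---|
| 3 | $(1,1)$ | $\frac{43}{80}+\frac{15}{16}\Omega$ | $0.544$ | $<0.162$ |
| 4 | $(\frac56,\frac23)$ | $\frac{89}{180}+\frac56\Omega$ | $0.508$ | $<0.161$ |
| 5 | $(\frac23,\frac13)$ | $\frac{35}{72}+\frac{25}{48}\Omega$ | $0.487$ | $<0.160$ |

The three maxima are attained at $\Omega=7/75$, $\Omega=47/300$ and $\Omega=0$. Every entry of the last column is below $1/6$, so (4) gives $\Pi N\le\frac16e^{3t/2}$. Finally, $e^{3t/4}\le1+1.05t$ on $[0,3/4]$, by convexity and a check of the endpoints. This proves (3). ∎

## 6. Conclusion

Under the UGC, the best polynomial-time ratio against optimum online is $7/8$ for supply weights with general demand distributions. It is $5/6$ for edge weights without contention. The bound $5/6$ also limits general edge-weighted matching, joint matching and pricing, and online Bayesian matching.

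**Future directions.** We have not determined two thresholds. For supply weights with independent arrivals, our reduction loses to collisions, and the bounds in this paper are $7/8$ and $0.964$. For edge weights with contention, the threshold lies between $2\sqrt2-2\approx0.8284$ and $5/6\approx0.8333$. We conjecture that it is $5/6$. A proof would have to show that a driver shared by several requests provides enough flexibility to offset the positive correlations created by Gaussian rounding.

## Appendix A. Further Related Work

*Batching and the optimum online.* Feng and Niazadeh (2022) determine the optimal fractional ratio against optimum offline for any number of stages. For one-at-a-time arrivals, Papadimitriou et al. (2021) prove that approximating optimum online within some constant is PSPACE-hard, and Braverman et al. (2025) extend this to unweighted graphs. Teng and Yang (2026) prove APX-hardness for i.i.d. arrivals. In these reductions, early requests make choices and later requests test them. We keep this outline. The difference is that our early choices are coupled through one large graph instead of being separate binary decisions.

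*Hardness of approximation.* For constraint satisfaction without side constraints, the UGC makes semidefinite programming optimal (Raghavendra 2008). Semidefinite programming remains useful under a cardinality constraint, where the threshold for maximum vertex coverage is about $0.929$ rather than $3/4$ (Austrin and Stanković 2019). Kumar et al. (2011) turn linear programming gaps into hardness for a different family of problems, the strict CSPs.

*Origins of the techniques.* The pair distribution and the decoding by influences follow Khot et al. (2007). Our first-stage graph contains one large matching for each coordinate direction, an idea that appears in the Ruzsa–Szemerédi constructions of Fischer et al. (2002) and Goel et al. (2012). Our use of hypercontractivity is in the spirit of Benjamini et al. (1999). Rounding vectors with a Gaussian threshold goes back to Karger et al. (1998).

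## Appendix B. Missing Proofs

### B.1. Proof of Theorem 2

Take the pair instance of Proposition 1, and let $\lambda=2/5$ and $k=\lceil1/\epsilon\rceil$. For each pair in the support of $\mu$, create $k$ requests adjacent to its two members. Each arrives independently with probability $\lambda n\mu(j_1,j_2)/k$. These probabilities are at most $\lambda/k$, and they sum to $\lambda$ at every supply vertex.

**Completeness.** If $\mathrm{val}(\mathcal U)\ge1-\epsilon$, some full set $B$ has $\mu(B,B)\le2\epsilon$. Use $B$ in the first stage. Assign each request that has a neighbor outside $B$ to one such neighbor, and match it there if that neighbor is still free. This rule works one request at a time.

Let $\lambda_j\le\lambda$ be the total probability assigned to $j$. Then $\sum_j\lambda_j\ge\lambda n(1-2\epsilon)$. Vertex $j$ is matched with probability at least $1-e^{-\lambda_j}\ge(\lambda_j/\lambda)(1-e^{-\lambda})$. Hence
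$$\mathrm{OPT}\ge n\big(2-e^{-\lambda}-2\epsilon\big).$$

**Soundness.** Suppose $\mathrm{val}(\mathcal U)\le\delta$. It suffices to bound the two-stage optimum. Adding a vertex to the first-stage set gains one match and costs at most one in the second stage. So we may assume that this set $B$ is full.

Put $\eta=\mu(B,B)$. By mixing, $|\eta-1/4|\le\epsilon$. By balance, a pair drawn from $\mu$ has two free members with probability $\eta$, and exactly one with probability $1-2\eta$.

The second-stage matching has size at most the sum of two counts:

- the number of arrivals with two free neighbors, which has mean $\lambda n\eta$;
- the number of free vertices that are the only free neighbor of some arrival.

Let $\lambda_j$ now be the total probability of the requests whose only free neighbor is $j$. One of them arrives with probability at most $1-e^{-\lambda_j}+\lambda^2/k$, since $0\le e^{-\pi}-(1-\pi)\le\pi^2$ for each probability $\pi$. There are $n$ free vertices, and $\sum_j\lambda_j=\lambda n(1-2\eta)$. By concavity,
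$$\mathrm{OPT}\le n\big(2+\lambda\eta-e^{-\lambda(1-2\eta)}+\epsilon\big)\le n\big(2+\lambda/4-e^{-\lambda/2}+3\epsilon\big).$$
As $\epsilon\to0$, the ratio of the two bounds tends to $(2.1-e^{-0.2})/(2-e^{-0.4})<0.9636$. ∎

### B.2. Proof of Lemma 5

Let $\Gamma(\rho)$ be the probability that two standard Gaussians with correlation $\rho$ both exceed $\tau$. Then $\Gamma(-1)=0$, $\Gamma(0)=1/36$ and $\Gamma(1)=1/6$. By the formula of Plackett (1954),
$$\Gamma'(\rho)=\frac{\exp\big(-\tau^2/(1+\rho)\big)}{2\pi\sqrt{1-\rho^2}},\qquad\text{where }0.93<\tau^2<0.94 .$$
The derivative of $\ln\Gamma'$ has the sign of $\tau^2(1-\rho)+\rho(1+\rho)$, which is positive on $(-1,1)$. So $\Gamma$ is increasing and convex. Direct evaluation gives $\Gamma'(-1/3)\ge0.041$ and $\Gamma'(-1/6)\ge0.052$. Therefore
$$\Gamma(-1/3)\le\tfrac1{36}-\tfrac16(0.041+0.052)\le\tfrac1{80}.$$

By convexity, $\Gamma$ lies below the piecewise linear function through $(-1,0)$, $(-\frac13,\frac1{80})$ and $(1,\frac16)$. Its slopes are $\frac3{160}$ and $\frac{37}{320}$. Hence, for $\rho_0\in[-1,-1/3]$ and $\Delta\ge0$,
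$$\rho\le\rho_0+\Delta\quad\Longrightarrow\quad\Gamma(\rho)\le\tfrac3{160}(1+\rho_0)+\tfrac{37}{320}\Delta.\tag{5}$$

Let $\rho$ be the correlation of $g_j$ and $g_k$, and put $\nu=\sqrt{p_j(1-p_j)p_k(1-p_k)}\ge3/16$. Then
$$\rho\nu=p_{jk}-p_jp_k=t-(1-p_j)(1-p_k).$$
Since $p_jp_k/\nu\ge1/3$, the first expression gives $\rho\le-\frac13+\frac{16}3p_{jk}$. By (5), $\Gamma(\rho)\le\frac1{80}+\frac58p_{jk}$. This proves the lemma when $t\ge1/4$.

Now let $t\le1/4$, and recall that $t\ge0$ by (SDP). Average the two expressions for $\rho\nu$ and use $p_jp_k+(1-p_j)(1-p_k)\ge2\nu$. This gives $\rho\le-1+\frac83t+\frac83p_{jk}$. Applying (5) with $\rho_0=-1+\frac83t$ yields $\Gamma(\rho)\le\frac t{20}+\frac58p_{jk}$. ∎
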